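\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\barxb}{\bar{\boldsymbol{x}}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\Yb}{\boldsymbol{Y}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\hX}{\hat{X}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Dual Domain Expurgated Exponents for Source Coding with Side Information via Greedy Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
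\maketitle

\begin{abstract}
We give a short proof of the dual-domain error exponents of Dabirnia, Joudeh and Guill\'en i F\`abregas for source coding with side information and a possibly mismatched decoder. The original proof alternates random binning and expurgation over a number of rounds proportional to the block length. We instead insert the source sequences one at a time, each into the bin where it interferes least, and an induction of a few lines yields the expurgated bound. One argument covers standard and type-by-type codes, sources with memory and arbitrary metrics, and it removes the number of rounds from the non-asymptotic bounds. We also give a direct proof that the type-by-type exponent equals that of Csisz\'ar and K\"orner.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(\Xb,\Yb)$ consist of $n$ independent draws from a distribution $P_{XY}$ on a finite set $\Xc\times\Yc$. An encoder $\phi:\Xc^n\to\{1,\dotsc,M\}$ assigns a codeword, or bin, to each source sequence, and a decoder tries to recover $\Xb$ from $\phi(\Xb)$ and the side information $\Yb$. This is the Slepian-Wolf problem \cite{SW}. We say that a sequence of codes with $M=\lfloor e^{nR}\rfloor$ achieves the exponent $E$ at rate $R$ if its error probability $p_e$ satisfies
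\begin{equation}
\liminf_{n\to\infty}-\frac1n\log p_e\geq E .
\end{equation}
Assigning the bins at random gives Gallager's random-coding exponent \cite{Gal76}.

\subsection{Expurgated Exponent}

At high rates, random binning can be improved upon. Csisz\'ar and K\"orner \cite{CK} did so by applying a graph decomposition lemma, rooted in work of Lov\'asz \cite{Lov}, to each type class. Ahlswede and Dueck \cite{AD} reached the same exponent through permutations of good channel codes. Kelly and Wagner \cite{KW} obtained a different and sometimes larger exponent by coloring the confusability graph of each type class. These results are in the primal domain, that is, they are optimizations over distributions.

A derivation in the dual domain was given by Dabirnia, Joudeh and Guill\'en i F\`abregas \cite{DJG}, who iterate Gallager's expurgation argument \cite{Gal65}. They draw a random code, use Markov's inequality to retain half of the source sequences, and start again on the other half with fresh bins. After $k=n\log_2|\Xc|$ rounds the partial codes are merged. The result is then analyzed through a fractional moment of the error probability over the ensemble. In channel coding, expurgation can be replaced by a sequential random construction \cite{RGV}. The construction below is also sequential, but it is deterministic and places every sequence.

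\subsection{Mismatched Decoding}

As in \cite{DJG}, the decoder outputs a sequence in the received bin that maximizes a given metric $q(\xb,\yb)\geq0$. We count ties as errors and set
\begin{equation}
p_e(\phi)=\PP\big[\exists\,\barxb\neq\Xb:\ \phi(\barxb)=\phi(\Xb),\ q(\barxb,\Yb)\geq q(\Xb,\Yb)\big],
\label{eq:pe}
\end{equation}
so that our bounds hold for any tie-breaking rule. Unless stated otherwise, $q(\xb,\yb)=\prod_i q(x_i,y_i)$. For such metrics, the exponents of \cite{CK} read
\begin{align}
E^{\rm ck}_{q,\rm r}(R)&=\min_{Q\in\Tc}\ D(Q_{\tX\tY}\|P_{XY})+\big|R-H(\hX|\tY)\big|^+,\label{eq:ckr}\\
E^{\rm ck}_{q,\rm ex}(R)&=\min_{Q\in\Tc:\,H(\hX|\tX)\geq R}\ D(Q_{\tX\tY}\|P_{XY})+R-H(\hX|\tX,\tY).\label{eq:ckex}
\end{align}
Here $\Tc$ is the set of laws $Q$ of $(\tX,\hX,\tY)$ on $\Xc\times\Xc\times\Yc$ with $Q_{\hX}=Q_{\tX}$ and $\EE[\log q(\hX,\tY)]\geq\EE[\log q(\tX,\tY)]$.

\subsection{Contribution}

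The exponents in this paper are those of \cite{DJG}. Our contribution lies in the proofs and in the non-asymptotic constants.
\begin{itemize}
\item In Section \ref{sec:greedy}, we prove a binning lemma for non-negative weights by a short induction. It replaces the random ensemble, Markov's inequality, the expurgation rounds and the moment calculation in the derivation of the expurgated exponent.
\item In Section \ref{sec:proof}, we deduce both main theorems of \cite{DJG} at once, together with their $n$-letter bounds, from which the factor $k$ disappears. No external result is needed.
\item In Section \ref{sec:dual}, we prove the equivalence with \eqref{eq:ckr} and \eqref{eq:ckex} by one minimax exchange each, without the channel coding duality results invoked in \cite{DJG}. The coding theorems do not depend on this section.
\end{itemize}

\subsection{Notation}

Logarithms are natural, $|t|^+=\max\{t,0\}$, a zeroth power equals $1$, and a minimum over the empty set is $+\infty$. For $s\geq0$ and $a:\Xc\to\RR$, let
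\begin{equation}
\Lambda_{s,a}(x,\bar x,y)=\frac{e^{a(\bar x)}}{e^{a(x)}}\left(\frac{q(\bar x,y)}{q(x,y)}\right)^{s}.
\end{equation}
The same formula defines $\Lambda_{s,a}(\xb,\barxb,\yb)$ for $a:\Xc^n\to\RR$. Pairs $(x,y)$ of probability zero are left out of all sums. For the ratio to be defined, we take $q(x,y)>0$ on the remaining pairs.\footnote{If this fails, only $s=0$ is meaningful in the dual expressions. Section \ref{sec:proof} covers that case without change.}

\section{Main Results}
\label{sec:main}

We first state the theorems of \cite{DJG} and then the non-asymptotic result from which they follow. The exponents are expressed through the functions
\begin{align}
G_{\rm r}(\rho,s,a)&=\sum_{x,y}P_{XY}(x,y)\bigg(\sum_{\bar x}\Lambda_{s,a}(x,\bar x,y)\bigg)^{\rho},\\
G_{\rm ex}(\rho,s,a)&=\sum_{x}\Bigg(\sum_{\bar x}\bigg(\sum_{y}P_{XY}(x,y)\Lambda_{s,a}(x,\bar x,y)\bigg)^{\frac1\rho}\Bigg)^{\rho}.
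\end{align}

\subsection{Standard Block Coding}

A standard code may use any encoder $\phi:\Xc^n\to\{1,\dotsc,M\}$.

\begin{theorem}[{\cite[Th.~1]{DJG}}]
\label{th:st}
Given $P_{XY}$, $q$ and $R>0$, some sequence of standard codes achieves the exponent $\max\{E_{q,\rm r}(R),E_{q,\rm ex}(R)\}$ at rate $R$, where
\begin{align}
E_{q,\rm r}(R)&=\sup_{0\leq\rho\leq1,\,s\geq0}\ \rho R-\log G_{\rm r}(\rho,s,0),\\
E_{q,\rm ex}(R)&=\sup_{\rho\geq1,\,s\geq0}\ \rho R-\log G_{\rm ex}(\rho,s,0).
\end{align}
\end{theorem}

\subsection{Type-by-Type Coding}

A type-by-type code encodes the type classes of $\Xc^n$ into disjoint sets of bins of equal size.

\begin{theorem}[{\cite[Th.~2]{DJG}}]
\label{th:tt}
Given $P_{XY}$, $q$ and $R>0$, some sequence of type-by-type codes achieves the exponent $\max\{E^{\rm tt}_{q,\rm r}(R),E^{\rm tt}_{q,\rm ex}(R)\}$ at rate $R$, where
\begin{align}
E^{\rm tt}_{q,\rm r}(R)&=\sup_{0\leq\rho\leq1,\,s\geq0,\,a(\cdot)}\ \rho R-\log G_{\rm r}(\rho,s,a),\label{eq:ttr}\\
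E^{\rm tt}_{q,\rm ex}(R)&=\sup_{\rho\geq1,\,s\geq0,\,a(\cdot)}\ \rho R-\log G_{\rm ex}(\rho,s,a).\label{eq:ttex}
\end{align}
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. The next statement, proved in Section \ref{sec:dual}, identifies the exponent of Theorem \ref{th:tt}.

\begin{proposition}[{Primal-dual equivalence, \cite[Prop.~1]{DJG}}]
\label{pr:dual}
For all $R>0$, we have $E^{\rm tt}_{q,\rm r}(R)=E^{\rm ck}_{q,\rm r}(R)$ and $E^{\rm tt}_{q,\rm ex}(R)=E^{\rm ck}_{q,\rm ex}(R)$.
\end{proposition}

\subsection{Non-Asymptotic Bounds}

Fix a partition of $\Xc^n$ into $T\leq M$ classes, and give each class its own $K=\lfloor M/T\rfloor$ bins. We call an encoder \emph{admissible} if it maps each class into the bins of that class. A single class gives standard codes, and the partition into types gives type-by-type codes.

In the following result, neither the source nor the metric has to be memoryless. The side information may take values in any measurable space, in which case the sums over $\yb$ are read as integrals.

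\begin{theorem}
\label{th:n}
There is an admissible encoder $\phi$ such that, for all $s\geq0$ and all functions $a:\Xc^n\to\RR$ that are constant on each class,
\begin{align}
p_e(\phi)&\leq\frac1{K^{\rho}}\sum_{\xb,\yb}P_{\Xb\Yb}(\xb,\yb)\bigg(\sum_{\barxb}\Lambda_{s,a}(\xb,\barxb,\yb)\bigg)^{\rho}, && 0\leq\rho\leq1,\label{eq:nr}\\
p_e(\phi)&\leq\Big(\frac2K\Big)^{\rho}\sum_{\xb}\Bigg(\sum_{\barxb}\bigg(\sum_{\yb}P_{\Xb\Yb}(\xb,\yb)\Lambda_{s,a}(\xb,\barxb,\yb)\bigg)^{\frac1\rho}\Bigg)^{\rho}, && \rho\geq1.\label{eq:nex}
\end{align}
\end{theorem}

The $n$-letter bounds of \cite{DJG} contain the same sums. Up to rounding, their prefactors are $2(k/K)^\rho$ and $(2k/K)^\rho$, respectively, with $k=n\log_2|\Xc|$.

\section{Greedy Binning Method}
\label{sec:greedy}

Suppose that we pay $w(u,v)^\rho$ for each ordered pair $(u,v)$ of distinct items sharing a bin. The next lemma bounds the total cost by the outgoing weights alone, although $w$ need not be symmetric.

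\begin{lemma}
\label{lem:greedy}
Let $\Vc$ be a finite set, $w:\Vc\times\Vc\to[0,\infty)$, $\rho\geq1$, and let $K$ be a positive integer. There is a map $\phi:\Vc\to\{1,\dotsc,K\}$ with
\begin{equation}
\sum_{\substack{u\neq v\\ \phi(u)=\phi(v)}}w(v,u)^\rho\ \leq\ \sum_{v\in\Vc}\bigg(\frac{2d(v)}{K}\bigg)^{\rho},
\qquad\text{where } d(v)=\sum_{u\in\Vc}w(v,u).
\label{eq:greedy}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\Vc|$, the empty case being trivial. Since $\sum_v\sum_u w(u,v)=\sum_v d(v)$, some $v$ satisfies $\sum_u w(u,v)\leq d(v)$. Removing $v$ does not increase any $d(u)$, so by induction we can bin $\Vc\setminus\{v\}$ at cost at most $\sum_{u\neq v}(2d(u)/K)^\rho$. The weights entering and leaving $v$ add up to at most $2d(v)$. Hence one of the $K$ bins, say $\Bc$ (possibly empty), carries at most $2d(v)/K$ of this weight. As $\rho\geq1$, putting $v$ into $\Bc$ raises the cost by
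\begin{equation*}
\sum_{u\in\Bc}\big(w(v,u)^\rho+w(u,v)^\rho\big)
\leq\bigg(\sum_{u\in\Bc}\big(w(v,u)+w(u,v)\big)\bigg)^{\rho}
\leq\bigg(\frac{2d(v)}K\bigg)^{\rho}.\qedhere
\end{equation*}
\end{proof}

The proof combines three familiar ideas. Choosing the lightest bin is the greedy rule for maximum cuts \cite{SG}, a relative of the argument in \cite{Lov}. Removing a vertex whose in-degree is at most its out-degree is the standard way to color a digraph of bounded out-degree (see, e.g., \cite[Sec.~2]{AGGYZ}). The inequality $\sum_i t_i^\rho\leq(\sum_i t_i)^\rho$ plays the same role as in \cite{Gal65} and \cite{DJG}. The closest combinatorial statement we know is the majority coloring theorem of \cite{GKP,KS}: every digraph has a $K$-coloring in which each vertex shares its color with at most a fraction $2/K$ of its out-neighbors. That is a guarantee for every vertex, and its proof in \cite{KS} uses the Perron-Frobenius theorem. An error probability is a sum over the source sequences, so the more elementary bound \eqref{eq:greedy} is enough here.

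\section{Conclusions}

Greedy insertion attains the dual-domain expurgated exponents of \cite{DJG}, for both standard and type-by-type codes, with smaller prefactors. The simplification comes from bounding the error probability \eqref{eq:pe} directly. The proof in \cite{DJG} passes through a bound on the conditional error probability of each source sequence \cite[Lemmas~1 and~2]{DJG}. The theorems do not require that intermediate bound, and we do not prove it.

\section{Proof of Theorems \ref{th:st}--\ref{th:n}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:n}]
Among the finitely many admissible encoders, one that minimizes $p_e$ satisfies every upper bound that any of them satisfies. It therefore suffices to meet each bound for fixed $(\rho,s,a)$, and we may assume that its right-hand side is finite.

Call $\barxb\neq\xb$ a \emph{rival} of $(\xb,\yb)$ if it lies in the class of $\xb$ and $q(\barxb,\yb)\geq q(\xb,\yb)$. For an admissible encoder, the error event in \eqref{eq:pe} is that a rival shares the bin of $\xb$. Since $a$ is constant on classes,
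\begin{equation}
\Lambda_{s,a}(\xb,\barxb,\yb)\geq1\quad\text{for every rival $\barxb$ of $(\xb,\yb)$.}
\label{eq:rival}
\end{equation}

For $\rho\geq1$, define $w(\xb,\barxb)=\big(\sum_{\yb}P_{\Xb\Yb}(\xb,\yb)\Lambda_{s,a}(\xb,\barxb,\yb)\big)^{1/\rho}$. By the union bound and \eqref{eq:rival}, every admissible $\phi$ satisfies
\begin{equation}
p_e(\phi)\leq\sum_{\substack{\barxb\neq\xb\\ \phi(\barxb)=\phi(\xb)}}w(\xb,\barxb)^\rho .
\end{equation}
Apply Lemma \ref{lem:greedy} to each class and add the results. Extending the inner sum from the class of $\xb$ to all of $\Xc^n$ gives \eqref{eq:nex}.

For $0\leq\rho\leq1$, we use Gallager's random binning \cite{Gal76}. Send each sequence independently to a uniformly chosen bin of its class. If $(\xb,\yb)$ has $N$ rivals, the probability that one of them shares the bin of $\xb$ is at most $\min\{1,N/K\}\leq(N/K)^\rho$. By \eqref{eq:rival}, $N\leq\sum_{\barxb}\Lambda_{s,a}(\xb,\barxb,\yb)$. Averaging over $(\xb,\yb)$ shows that \eqref{eq:nr} holds in expectation, and hence for some admissible encoder.
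\end{proof}

\begin{proof}[Proof of Theorems \ref{th:st} and \ref{th:tt}]
For Theorem \ref{th:st}, take a single class and $a=0$. For Theorem \ref{th:tt}, take the $T\leq(n+1)^{|\Xc|}$ type classes and, as in \cite{DJG}, let $a(\xb)=\sum_i a(x_i)$. In both cases $T\leq M$ for large $n$, and $\frac1n\log K\to R$. Both $P_{\Xb\Yb}$ and $\Lambda_{s,a}$ are products over the $n$ coordinates, so the nested sums factor and Theorem \ref{th:n} gives
\begin{align}
p_e(\phi)&\leq K^{-\rho}\,G_{\rm r}(\rho,s,a)^n, && 0\leq\rho\leq1,\\
p_e(\phi)&\leq(2/K)^{\rho}\,G_{\rm ex}(\rho,s,a)^n, && \rho\geq1,
\end{align}
with $\phi$ independent of $(\rho,s,a)$. Apply $-\frac1n\log$, let $n\to\infty$, and take the supremum over the parameters.
\end{proof}

\section{Proof of Proposition \ref{pr:dual}: Primal-dual Equivalence}
\label{sec:dual}

We use Lagrange duality, as was done for channel coding in \cite{SPMMG}, and need two standard facts. The first is the minimax theorem \cite{Sion}: if $A$ and $B$ are convex subsets of Euclidean spaces, $A$ is compact, and $f:A\times B\to\RR$ is continuous, convex on $A$ and concave on $B$, then $\min_A\sup_Bf=\sup_B\min_Af$. The second follows from the non-negativity of divergence: for $t>0$ and finitely many $b_i>0$,
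\begin{equation}
\max_{\pi}\ tH(\pi)+\sum_i\pi_i\log b_i=\log\bigg(\sum_i b_i^{1/t}\bigg)^{t},
\label{eq:gibbs}
\end{equation}
where $\pi$ ranges over probability vectors.

Write $D=D(Q_{\tX\tY}\|P_{XY})$. Let $\Qc$ be the simplex of laws supported on the triples $(x,\bar x,y)$ with $P_{XY}(x,y)>0$ and $q(\bar x,y)>0$. Every $Q\in\Tc$ with $D<\infty$ lies in $\Qc$, so we may restrict \eqref{eq:ckr} and \eqref{eq:ckex} to $\Qc$. In \eqref{eq:ckr} we may also replace $H(\hX|\tY)$ by $H(\hX|\tX,\tY)$. Indeed, the latter is never larger, and the two agree once $Q$ is replaced by $Q_{\tX\tY}Q_{\hX|\tY}$, which preserves $D$, $H(\hX|\tY)$ and membership in $\Tc$.

For $Q\in\Qc$, $s>0$ and $a:\Xc\to\RR$, let $\ell=\EE[\log\Lambda_{s,a}(\tX,\hX,\tY)]$ and
\begin{align}
L_{\rm r}&=D+\rho\big(R-H(\hX|\tX,\tY)\big)-\ell, && 0<\rho\leq1,\\
L_{\rm ex}&=D+R-H(\hX|\tX,\tY)+(\rho-1)\big(R-H(\hX|\tX)\big)-\ell, && \rho\geq1.
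\end{align}
The supremum of $-\ell$ over $(s,a)$ is $0$ if $Q\in\Tc$ and $+\infty$ otherwise. The supremum over $\rho$ produces the positive part in \eqref{eq:ckr} and the entropy constraint in \eqref{eq:ckex}. Both functions are continuous, affine in $(\rho,s,a)$, and convex in $Q$ by the concavity of conditional entropy. The minimax theorem thus gives
\begin{equation}
E^{\rm ck}_{q,\rm r}(R)=\sup_{\rho,s,a}\min_{Q\in\Qc}L_{\rm r},\qquad
E^{\rm ck}_{q,\rm ex}(R)=\sup_{\rho,s,a}\min_{Q\in\Qc}L_{\rm ex}.
\label{eq:swap}
\end{equation}

Set $J=\EE\big[\log\big(P_{XY}(\tX,\tY)\Lambda_{s,a}(\tX,\hX,\tY)\big)\big]$. The argument of this logarithm is positive exactly on the triples allowed in $\Qc$. By the chain rule,
\begin{align}
\rho R-L_{\rm r}&=H(\tX,\tY)+\rho H(\hX|\tX,\tY)+J,\label{eq:chainr}\\
\rho R-L_{\rm ex}&=H(\tX)+\rho H(\hX|\tX)+H(\tY|\tX,\hX)+J.\label{eq:chainex}
\end{align}
Using \eqref{eq:gibbs}, maximize \eqref{eq:chainr} over $Q_{\hX|\tX\tY}$ and then $Q_{\tX\tY}$, with $t=\rho$ and $t=1$. Likewise, maximize \eqref{eq:chainex} over $Q_{\tY|\tX\hX}$, $Q_{\hX|\tX}$ and $Q_{\tX}$ in turn, with $t=1$, $\rho$ and $1$. We obtain
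\begin{equation}
\min_{Q\in\Qc}L_{\rm r}=\rho R-\log G_{\rm r}\Big(\rho,\frac s\rho,\frac a\rho\Big),\qquad
\min_{Q\in\Qc}L_{\rm ex}=\rho R-\log G_{\rm ex}(\rho,s,a).
\end{equation}
Rescaling $(s,a)$ by $\rho$ does not change the first supremum in \eqref{eq:swap}. Adding the endpoints $s=0$ and $\rho=0$ changes neither supremum, because $\lim_{s\downarrow0}\Lambda_{s,a}\leq\Lambda_{0,a}$ and $G_{\rm r}$ is continuous at $\rho=0$. Hence the two expressions in \eqref{eq:swap} equal \eqref{eq:ttr} and \eqref{eq:ttex}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{Gal76}
R.~G. Gallager, ``Source coding with side information and universal coding,'' MIT, Tech. Rep. LIDS-P-937, 1976 (revised 1979).

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: A new key to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp. 5--12, 1981.

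\bibitem{Lov}
L.~Lov\'asz, ``On decomposition of graphs,'' \emph{Studia Sci. Math. Hungar.}, vol.~1, pp. 237--238, 1966.

\bibitem{AD}
R.~Ahlswede and G.~Dueck, ``Good codes can be produced by a few permutations,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~3, pp. 430--443, 1982.

\bibitem{KW}
B.~G. Kelly and A.~B. Wagner, ``Improved source coding exponents via Witsenhausen's rate,'' arXiv:1001.3885, 2010.

\bibitem{DJG}
M.~Dabirnia, H.~Joudeh, and A.~Guill\'en i F\`abregas, ``Dual-domain expurgated error exponents for source coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, no.~5, May 2026. Statement numbers refer to arXiv:2508.03467.

\bibitem{Gal65}
R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, no.~1, pp. 3--18, 1965.

\bibitem{RGV}
A.~Somekh-Baruch, J.~Scarlett, and A.~Guill\'en i F\`abregas, ``Generalized random Gilbert-Varshamov codes,'' arXiv:1805.02515, 2018.

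\bibitem{SG}
S.~Sahni and T.~Gonzalez, ``P-complete approximation problems,'' \emph{J. ACM}, vol.~23, no.~3, pp. 555--565, 1976.

\bibitem{AGGYZ}
J.~Ai, S.~Gerke, G.~Gutin, A.~Yeo, and Y.~Zhou, ``Bounds on maximum weight directed cut,'' arXiv:2304.10202, 2023.

\bibitem{GKP}
A.~Gir\~ao, T.~Kittipassorn, and K.~Popielarz, ``Generalised majority colourings of digraphs,'' arXiv:1701.03780, 2017.

\bibitem{KS}
F.~Knox and R.~\v{S}\'amal, ``Linear bound for majority colourings of digraphs,'' arXiv:1701.05715, 2017.

\bibitem{SPMMG}
J.~Scarlett, L.~Peng, N.~Merhav, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Expurgated random-coding ensembles: Exponents, refinements, and connections,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4449--4462, 2014.

\bibitem{Sion}
M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, no.~1, pp. 171--176, 1958.

\end{thebibliography}

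\end{document}
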